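\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Minimax Rates\\
for Learning Distributions Adversarially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Liang's theorem on learning distributions
under an adversarial loss: for densities of Sobolev smoothness $\alpha$ and
discriminators of Sobolev smoothness $\beta$ on $[0,1]^d$, the minimax rate is
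$n^{-\frac{\alpha+\beta}{2\alpha+d}}\vee n^{-\frac12}$. For the upper bound, we
control the stochastic error of a polynomial histogram by the largest value of
a projected discriminator, which avoids any Fourier or wavelet description of
the two classes. For the lower bound, one line combining the Jensen and
Cauchy--Schwarz inequalities gives both terms of the rate, without a packing or
a reduction to testing. The only fact we import about Sobolev functions is the
Poincar\'e inequality on a cube, and no boundary condition is imposed. The
bounds match up to constants when $\beta\neq d/2$. In a supplement to the main
proof, we show that the exact order at $\beta=d/2$ is $\sqrt{(\log n)/n}$.
\end{abstract}

\section{Introduction}

Generative Adversarial Networks \citep{goodfellow2014} judge a learned
distribution by how well a class of test functions can separate it from the
target. For a symmetric \textit{discriminator class} $\F$, the corresponding
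loss is the Integral Probability Metric (IPM)
\begin{align*}
  d_{\F}(\mu,\nu):=\sup_{f\in\F}\int f\,d(\mu-\nu).
\end{align*}
Suppose that $X_1,\dots,X_n$ are drawn independently from an unknown member
$\nu$ of a class $\G$. The best accuracy available to any procedure is
\begin{align*}
  R_n:=\inf_{\widetilde\nu_n}\sup_{\nu\in\G}\E\,d_{\F}(\widetilde\nu_n,\nu),
\end{align*}
where $\widetilde\nu_n$ is a probability distribution computed from the sample.

In the statistical theory of adversarial learning, the basic result is the rate
of $R_n$ when $\F$ and $\G$ are Sobolev balls. This is the theorem ``Minimax
optimal rates, Sobolev'' of \citet[Section~2.1]{liang2021}; see also
\citet{liang2017} and \citet{singh2018}. The proofs known to us translate the
problem twice. For the upper bound, the function classes become sets of
coefficient sequences, and on a domain with boundary this step needs a
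substantial theorem of its own. For the lower bound, estimation becomes
hypothesis testing. We consider two questions:
\begin{enumerate}
  \item Can the upper bound be read off from the definition of the Sobolev
  norm by derivatives?
  \item Can one direct computation give both the parametric and the
  nonparametric lower bound?
\end{enumerate}
The answer to both is yes, and the complete proof takes about two pages.

\subsection{Contributions and Organization}

\paragraph{\it Roadmap of the Proof}
We attach to each dyadic resolution $2^{-j}$ the number
$\eps_j=2^{j(d/2-\beta)}/\sqrt n$, and show that $R_n$ lies, up to constants,
between the maximum and the sum of these numbers. Neither bound distinguishes
cases according to $\alpha$, $\beta$ or $d$. The change of regime at
$\beta=d/2$ appears only when the geometric series is summed.
Table~\ref{tab:roadmap} lists what each part of the argument replaces.

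\begin{table}[ht]
\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X
>{\raggedright\arraybackslash}X@{}}
\toprule
Task & Earlier tools & This paper\\
\midrule
Use of smoothness & Equivalence of norms in a Fourier or wavelet basis
& Poincar\'e inequality (Lemma~\ref{lem:proj})\\
\addlinespace
Stochastic error & Weighted sums of errors in the coefficients
& Supremum of a projected discriminator (Step 1)\\
\addlinespace
Nonparametric lower bound & Varshamov--Gilbert packing and Fano's inequality,
or Assouad's lemma & Jensen and Cauchy--Schwarz (Lemma~\ref{lem:signs})\\
\addlinespace
Parametric lower bound & A second construction and Le Cam's method
& The case $j=0$ of Step 2\\
\bottomrule
\end{tabularx}
\caption{Roadmap of the proof.}
\label{tab:roadmap}
\end{table}

\paragraph{\it Organization}
Section~\ref{sec:results} states the theorem and relates the argument to
earlier work. Section~\ref{sec:discussion} discusses the role of the boundary.
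Section~\ref{sec:proof} contains the entire proof of the theorem.
Appendix~\ref{sec:appendix} determines the logarithm at $\beta=d/2$, and is not
used in Section~\ref{sec:proof}.

\subsection{Preliminaries}

Let $\Omega=[0,1]^d$. Integrals and the norms $\|\cdot\|_2,\|\cdot\|_\infty$
are over $\Omega$ with Lebesgue measure unless indicated. We write $p_\nu$ for
the density of $\nu$, and $\nabla^s f$ for the vector of weak derivatives
$D^\gamma f$ with $|\gamma|=s$. The constants $c,C>0$ depend only on
$d,\alpha,\beta$ and the radius $r$, and may change between lines. Following
\citet{liang2021}, $A(n)\asymp n^{-b}$ means that $\log A(n)/\log n\to-b$.
Bounds that hold up to constants are always written as inequalities.

\begin{definition}[Sobolev class]\label{def:sobolev}
For an integer $s\ge0$, let $W^s$ be the space of functions on $\Omega$ with
\begin{align*}
  \|f\|_{W^s}^2:=\sum_{|\gamma|\le s}\|D^\gamma f\|_2^2<\infty,
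\end{align*}
and let $W^s(r)$ be its closed ball of radius $r$. The ball $W^{s,\infty}(r)$
is defined in the same way from the norm
$\max_{|\gamma|\le s}\|D^\gamma f\|_\infty$.
\end{definition}

Sobolev functions are defined only almost everywhere, so for distributions
without an $L^2$ density we restrict the supremum in $d_\F$ to continuous $f$.
Nothing depends on this convention: the lower bounds use only $C^\infty$
discriminators, and the upper bounds allow all of $\F$.

We use the Poincar\'e inequality in the following form
\citep[Section~7.8]{gilbarg2001}. If $Q$ is a cube of side $h$, $t\in\{1,2\}$,
and $u,\nabla u\in L^t(Q)$ with $\int_Q u=0$, then
\begin{align}\label{eq:poincare}
  \|u\|_{L^t(Q)}\le Ch\,\|\nabla u\|_{L^t(Q)}.
\end{align}
The case $t=1$ is needed only in the appendix.

\section{The Adversarial Framework}
\label{sec:results}

\subsection{Minimax Optimal Rates}

\begin{theorem}[Minimax rates for Sobolev classes]\label{thm:main}
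Let $d\ge1$ and $\alpha,\beta\ge0$ be integers, and let $r>1$. Take
$\G=\{\nu\mid p_\nu\in W^\alpha(r)\}$ and $\F=W^\beta(1)$. For $n\ge1$, define
the integer $J\ge0$ and the numbers $\eps_j$ by
\begin{align*}
  2^J\le n^{\frac1{2\alpha+d}}<2^{J+1},\qquad
  \eps_j:=\frac{2^{j(d/2-\beta)}}{\sqrt n}.
\end{align*}
Then
\begin{align}\label{eq:main}
  c\max_{0\le j\le J}\eps_j\;\le\;R_n\;\le\;C\sum_{j=0}^J\eps_j.
\end{align}
Consequently
\begin{align}\label{eq:rate}
  R_n\asymp n^{-\frac{\alpha+\beta}{2\alpha+d}}\vee n^{-\frac12},
\end{align}
and for $\beta\ne d/2$ the two sides of \eqref{eq:rate} agree up to constant
factors.
\end{theorem}

\begin{remark}[Scope]
Equation \eqref{eq:rate} is Liang's statement. Every density satisfies
$\|p\|_{W^\alpha}\ge\|p\|_2\ge1$, with $\|p\|_2=1$ only for the uniform
density. Hence $r>1$ covers every radius for which $\G$ has more than one
element. The densities need not be periodic, bounded, or bounded away from
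zero.

The theorem also holds with either ball replaced by $W^{\alpha,\infty}(r)$ or
$W^{\beta,\infty}(1)$, which covers the total variation and Wasserstein-1
metrics. The upper bound transfers because $W^{s,\infty}(r)\subset W^s(Cr)$.
The proof of the lower bound is unchanged, because the scaling bound in
\eqref{eq:bumps} holds for these norms too.
\end{remark}

\begin{remark}[Relations to the literature]
The nonparametric lower bound is due to \citet{liang2017}, the matching upper
bound to \citet{singh2018}, and the formulation above to \citet{liang2021}.
Wavelet arguments were given by \citet{uppal2019} for Besov IPMs on
$\mathbb R^d$, and by \citet{nilesweed2022} for Wasserstein distances on the
cube.

Our contribution is the shorter route; the individual tools have precedents.
The closest to our upper bound are \citet{divol2021} on the torus and
\citet{iyer2025} on $\mathbb R^d$. Both view a smoothed empirical measure as an
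i.i.d.\ average in a negative Sobolev space, and the latter records the
Hilbert-space variance identity, which is also familiar from kernel mean
embeddings. They estimate one summand through Fourier series or the heat
kernel. We estimate it by duality, which works equally well at a boundary.
Inequality \eqref{eq:approx} below is the classical lemma of
\citet{bramble1970}, reproved here, and telescoping over dyadic partitions is a
standard device of approximation theory \citep{birman1967}. Polynomial
histograms are a known way to avoid boundary effects; for a recent use under
pointwise loss, see \citet{ferrere2026}.

In the lower bound, the signed bumps serving as densities and discriminators
are those of \citet{liang2017,liang2021}. Lemma~\ref{lem:signs} plays the role
of Assouad's lemma \citep[Chapter~2]{tsybakov2009}, but compares all the
densities with one reference and involves no tests. The idea of bounding a
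Bayes risk by an exponential moment and a change of measure appears in
\citet{zhang2006}; see \citet{chen2016} and \citet{esposito2023} for bounds
with general divergences. Our lemma is an elementary instance of that idea.
\end{remark}

\subsection{The Critical Smoothness}

At $\beta=d/2$ the two sides of \eqref{eq:main} differ by a logarithm, which
the notation in \eqref{eq:rate} ignores. A logarithm also arises in the Fourier
computation, since $\sum_{\|\xi\|_\infty\le M}(1+|\xi|^2)^{-d/2}$ grows like
$\log M$. The same two lemmas show that it cannot be removed, and identify its
power.

\begin{proposition}[Exact order at $\beta=d/2$]\label{prop:critical}
In the setting of Theorem~\ref{thm:main}, if $\beta=d/2$ and $n\ge2$, then
\begin{align*}
  c\sqrt{\frac{\log n}{n}}\le R_n\le C\sqrt{\frac{\log n}{n}}.
\end{align*}
\end{proposition}

The lower bound perturbs frequencies on logarithmically many scales at once.
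\citet{liu2026} use a prior of this kind to find the critical logarithm under
local privacy on the torus, where the threshold is $\beta=d$.

\section{Discussions and Future Work}
\label{sec:discussion}

For periodic Sobolev classes, Parseval's identity already gives a very short
upper bound. The proof in \citet{liang2021} takes this route by identifying
$W^s(r)$ with a Fourier ellipsoid. For the classes of
Definition~\ref{def:sobolev}, however, that identification imposes boundary
conditions, and the truncated Fourier estimator can miss the rate.

To see this, take $d=1$, $\alpha=2$, $\beta=0$, and $p(x)=1+b(x-\frac12)$ with
a small fixed $b>0$. The nonzero coefficients of $p$ at frequency $k$ have
order $k^{-1}$ in the trigonometric basis, and $k^{-2}$ in the cosine basis.
Truncation at frequency $n^{1/5}$ therefore leaves an $L^2$ error of order at
least $n^{-1/10}$ or $n^{-3/10}$, while the minimax rate is $n^{-2/5}$. The
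usual remedy is a wavelet basis adapted to the cube, together with the theorem
that it characterizes the smoothness classes, as in \citet{nilesweed2022}.
Lemma~\ref{lem:proj} takes the place of both.

We have treated integer smoothness, as in the original statement. The argument
does not address the results of \citet{liang2021} on general kernels or on
neural network classes. It would be interesting to know whether adaptation to
an unknown $\alpha$ admits an equally short proof.

\section{Proof of Main Results}
\label{sec:proof}

\subsection{Two Elementary Lemmas}

Partition $\Omega$ into $2^{jd}$ dyadic cubes of side $2^{-j}$, assigning
shared faces so that the partitions are nested. Let $V_j$ be the space of
functions that are polynomials of degree at most $\alpha+\beta$ on each cube,
and let $P_j$ be the orthogonal projection of $L^2$ onto $V_j$.

\begin{lemma}[Polynomial projection]\label{lem:proj}
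For integers $0\le s\le\alpha+\beta$ and $j\ge0$, and every $f\in W^s$,
\begin{align}
  \|f-P_jf\|_2&\le C\,2^{-js}\|f\|_{W^s},\label{eq:approx}\\
  \|P_jf\|_\infty&\le C\sum_{i=0}^j2^{i(d/2-s)}\|f\|_{W^s}.\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
On a cube $Q$ of side $2^{-j}$, choose a polynomial $q$ of degree less than $s$
with $\int_Q D^\gamma(f-q)=0$ for all $|\gamma|<s$. These equations determine
the coefficients one at a time, from the highest degree down; for $s=0$ take
$q=0$. Applying \eqref{eq:poincare} $s$ times gives
\begin{align}\label{eq:local}
  \|f-q\|_{L^t(Q)}\le C\,2^{-js}\|\nabla^sf\|_{L^t(Q)}.
\end{align}
Take $t=2$, square, and sum over the cubes. Since $P_jf$ is the best
approximation to $f$ in $V_j$, this proves \eqref{eq:approx}.

All norms on the polynomials of degree at most $\alpha+\beta$ on the unit cube
are equivalent. By rescaling,
\begin{align}\label{eq:inverse}
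  \|g\|_\infty\le C\,2^{id/2}\|g\|_2\qquad\text{for all }g\in V_i.
\end{align}
Write $P_jf=P_0f+\sum_{i=1}^j(P_if-P_{i-1}f)$. The term of index $i$ lies in
$V_i$, and its $L^2$ norm is at most $C2^{-is}\|f\|_{W^s}$, by
\eqref{eq:approx} for $i\ge1$ and trivially for $i=0$. Applying
\eqref{eq:inverse} to each term proves \eqref{eq:sup}.
\end{proof}

\begin{lemma}[Random signs]\label{lem:signs}
Let $p_0>0$ and $p_\sigma$, $\sigma\in\{-1,1\}^N$, be probability densities
such that
\begin{align*}
  \int\frac{(p_\sigma-p_0)^2}{p_0}\le\frac N{4n}\qquad\text{for every }\sigma.
\end{align*}
Draw $\sigma$ uniformly, and then $X_1,\dots,X_n$ i.i.d.\ from $p_\sigma$.
Every statistic $T=T(X_1,\dots,X_n)\in\mathbb R^N$ satisfies
$\E\sum_{k}|T_k-\sigma_k|\ge N/8$.
\end{lemma}

\begin{proof}
Put $Z=\sum_k|T_k-\sigma_k|$ and $L=\prod_{i}p_\sigma(X_i)/p_0(X_i)$. Let
$\E_0$ denote expectation when the sample is instead drawn from $p_0$,
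independently of $\sigma$. By assumption,
$\E_0L^2\le(1+\frac N{4n})^n\le e^{N/4}$. Any real number is at distance at
least $1$ from one of $\pm1$, so averaging over $\sigma$ with the sample fixed
gives $\E_0e^{-2Z}\le(\frac{1+e^{-2}}2)^N\le e^{-N/2}$. The Jensen and
Cauchy--Schwarz inequalities now yield
\begin{align*}
  e^{-\E Z}\le\E e^{-Z}=\E_0\big[Le^{-Z}\big]
  \le\big(e^{N/4}e^{-N/2}\big)^{1/2}=e^{-N/8}.&\qedhere
\end{align*}
\end{proof}

\subsection{Minimax Optimal Rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the two inequalities in \eqref{eq:main}, and then read off the rate.

\paragraph{\it Step 1: upper bound}
For $u\in L^2$, put $\|u\|_*=\sup_{f\in\F}\int fu$. This is the dual of an
inner-product norm, so it also comes from an inner product. Moreover
$\|u\|_*\le\|u\|_2$. Fix $\nu\in\G$ with density $p$, take any
$L^2$-orthonormal basis $(e_l)$ of $V_J$, and define
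\begin{align*}
  K_x:=\sum_le_l(x)\,e_l,\qquad \widehat p:=\frac1n\sum_{i=1}^nK_{X_i}.
\end{align*}
Then $\int fK_x=P_Jf(x)$ and $\E K_{X_i}=P_Jp$. Expanding the square and using
independence,
\begin{align}\label{eq:bv}
  \E\|\widehat p-p\|_*^2
  \le\|p-P_Jp\|_*^2+\frac1n\E\|K_{X_1}\|_*^2
  \le\|p-P_Jp\|_*^2+\frac1n\sup_{f\in\F}\|P_Jf\|_\infty^2.
\end{align}
By \eqref{eq:sup}, the last term is at most $C(\sum_{j\le J}\eps_j)^2$. For the
bias, orthogonality and \eqref{eq:approx} give, for every $f\in\F$,
\begin{align*}
  \int f\,(p-P_Jp)=\int(f-P_Jf)(p-P_Jp)\le C\,2^{-J(\alpha+\beta)}\le C\eps_J,
\end{align*}
where the last step uses $\sqrt n<2^{(J+1)(\alpha+d/2)}$. Hence
$\E\|\widehat p-p\|_*\le C\sum_{j\le J}\eps_j$.

To obtain a probability distribution, apply the usual minimum-distance step.
Fix an $L^2$-dense sequence among the densities of $\G$, and let $\widetilde p$
be its first member whose $\|\cdot\|_*$-distance to $\widehat p$ is within
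$\eps_0$ of the infimum. This choice is measurable, and the triangle inequality
gives $\|\widetilde p-p\|_*\le2\|\widehat p-p\|_*+\eps_0$. The upper bound in
\eqref{eq:main} follows.

\paragraph{\it Step 2: lower bound}
Fix a $C^\infty$ function $\varphi$ with compact support in $(0,1)^d$,
$\int\varphi=0$ and $\int\varphi^2=1$. Fix $a\in(0,\frac12]$ so small that
\begin{align*}
  a\|\varphi\|_\infty\le1,\qquad a\|\varphi\|_{W^\alpha}\le r-1,\qquad
  a\|\varphi\|_{W^\beta}\le1.
\end{align*}
Given $0\le j\le J$, put $m=2^j$, $N=m^d$ and $\delta=a\sqrt{N/n}$. Since
$m^{2\alpha+d}\le n$, we have $\delta\le am^{-\alpha}$. The $N$ functions
$\varphi_k(x)=\varphi(mx-k)$, $k\in\{0,\dots,m-1\}^d$, have disjoint supports.
Thus, for every sign vector $\sigma$, the sum
$g_\sigma=\sum_k\sigma_k\varphi_k$ satisfies
\begin{align}\label{eq:bumps}
  \int g_\sigma=0,\qquad\int g_\sigma^2=1,\qquad
  \int\varphi_kg_\sigma=\frac{\sigma_k}N,\qquad
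  \|g_\sigma\|_{W^s}\le m^s\|\varphi\|_{W^s}.
\end{align}
It follows that $p_\sigma=1+\delta g_\sigma$ is the density of some
$\nu_\sigma\in\G$, and that $am^{-\beta}g_\tau\in\F$ for every sign vector
$\tau$. Given an estimator $\widetilde\nu_n$, put
$T_k=(N/\delta)\int\varphi_k\,d\widetilde\nu_n$. Then
\begin{align*}
  d_\F(\widetilde\nu_n,\nu_\sigma)
  \ge am^{-\beta}\max_\tau\int g_\tau\,d(\widetilde\nu_n-\nu_\sigma)
  =\frac{am^{-\beta}\delta}N\sum_k|T_k-\sigma_k|.
\end{align*}
Lemma~\ref{lem:signs} applies with $p_0=1$, because
$\int(p_\sigma-1)^2=\delta^2\le N/(4n)$. The risk averaged over $\sigma$, and
hence the worst-case risk, is therefore at least
$am^{-\beta}\delta/8=a^2\eps_j/8$. This proves the lower bound in
\eqref{eq:main}.

\paragraph{\it Step 3: the rate}
The sequence $(\eps_j)$ is geometric, so its maximum is $\eps_0\vee\eps_J$.
Here $\eps_0=n^{-1/2}$, and $\eps_J$ is within a constant factor of
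$n^{-(\alpha+\beta)/(2\alpha+d)}$. The sum is at most $C$ times the maximum if
$\beta\ne d/2$, and is $J+1\le1+\log_2n$ times the maximum if $\beta=d/2$. This
proves the remaining claims.
\end{proof}

\appendix

\section{Remaining Proofs}
\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Throughout, $\beta=d/2$, so $\eps_j=n^{-1/2}$ for every $j$.

\paragraph{\it Step 1: upper bound}
By \eqref{eq:bv} and the argument following it, it suffices to show that
$\|P_Jf\|_\infty\le C\sqrt{J+1}$ for $f\in\F$. Fix $x\in\Omega$, and let $Q_j$
be the dyadic cube of side $2^{-j}$ containing $x$. For $u\in L^2$, apply
\eqref{eq:inverse} to $g=\mathbf 1_{Q_j}P_ju\in V_j$:
\begin{align*}
  \|g\|_\infty^2\le C2^{jd}\int g^2=C2^{jd}\int gu
  \le C2^{jd}\|g\|_\infty\|u\|_{L^1(Q_j)}.
\end{align*}
Thus $|P_ju(x)|\le C2^{jd}\|u\|_{L^1(Q_j)}$. Let $q$ be the polynomial in
\eqref{eq:local} for $Q=Q_j$ and $s=\beta$, viewed as a function on all of
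$\Omega$. Both $P_j$ and $P_{j+1}$ fix $q$, so \eqref{eq:local} with $t=1$
gives
\begin{align*}
  |P_{j+1}f(x)-P_jf(x)|\le C2^{jd}\|f-q\|_{L^1(Q_j)}
  \le C2^{jd/2}\int_{Q_j}|\nabla^\beta f|.
\end{align*}
Put $w=\sum_{0\le j<J}2^{jd/2}\mathbf 1_{Q_j}$. Summing over $j$ and applying
Cauchy--Schwarz, we get $|P_Jf(x)|\le|P_0f(x)|+C\|w\|_2$. The first term is at
most $C$, and
\begin{align*}
  \|w\|_2^2=\sum_{0\le i,j<J}2^{-|i-j|d/2}\le CJ.
\end{align*}

\paragraph{\it Step 2: lower bound}
Let $M=\lfloor n^{1/(2\alpha+2d)}\rfloor$. For $k\in\{1,\dots,M\}^d$, write
$|k|$ for its Euclidean norm and put
$\psi_k(x)=2^{d/2}\prod_{i}\cos(\pi k_ix_i)$. These functions have mean zero
and are orthonormal in $L^2$. For each $\gamma$, the derivatives
$D^\gamma\psi_k$ are products of sines and cosines in one fixed pattern, and so
are orthogonal as well. Hence the $\psi_k$ are orthogonal in $W^s$, with
$\|\psi_k\|_{W^s}\le C|k|^s$, for $s\in\{\alpha,\beta\}$.

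Set $\eta=a/\sqrt n$ and $p_\sigma=1+\eta\sum_k\sigma_k\psi_k$, with
independent uniform signs $\sigma_k$. Both $\|p_\sigma-1\|_\infty$ and
$\|p_\sigma-1\|_{W^\alpha}$ are at most $C\eta M^{\alpha+d}\le Ca$. For a small
constant $a\le\frac13$, we therefore have $p_\sigma\ge\frac12$, and $p_\sigma$
is the density of some $\nu_\sigma\in\G$.

Given an estimator, put $T_k=\eta^{-1}\int\psi_k\,d\widetilde\nu_n$. Fix $k$
and condition on the other signs. The density
$p_0=p_\sigma-\eta\sigma_k\psi_k$ is the average of the two remaining
possibilities, so $p_0\ge\frac12$ and
$\int(p_\sigma-p_0)^2/p_0\le2\eta^2\le1/(4n)$. Lemma~\ref{lem:signs} with
$N=1$ gives $\E|T_k-\sigma_k|\ge\frac18$.

Finally, let $S=\sum_k|k|^{-d}$. Counting only the indices whose first
coordinate is a largest one, we find $S\ge c\sum_{l=1}^Ml^{-1}\ge c\log n$. By
orthogonality in $W^{d/2}$, the function
$cS^{-1/2}\sum_k\tau_k|k|^{-d}\psi_k$ belongs to $\F$ for every sign vector
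$\tau$. Maximizing over $\tau$ and taking expectations,
\begin{align*}
  \E\,d_\F(\widetilde\nu_n,\nu_\sigma)
  \ge\frac{c\,\eta}{\sqrt S}\sum_k|k|^{-d}\,\E|T_k-\sigma_k|
  \ge c\,\eta\sqrt S\ge c\sqrt{\frac{\log n}n}.&\qedhere
\end{align*}
\end{proof}

\end{document}
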